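\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hodd}{h_{\mathrm{odd}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Extreme odd parts of class numbers]{Extreme odd parts of class numbers of real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we show that the extreme class numbers of Montgomery and Weinberger occur for real quadratic fields with boundedly many ramified primes and an odd number of classes in each genus.
As a consequence, the odd part of the class number reaches the size $\sqrt{D}\log\log D/\log D$. Under the generalized Riemann hypothesis, this is its maximal order.
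\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How large the class number of a quadratic field can be is a classical question.
Littlewood \cite{Li} gave an upper bound under the generalized Riemann hypothesis (GRH).
For real quadratic fields, Montgomery--Weinberger \cite{MW} showed unconditionally that it is attained up to a constant, and Lamzouri \cite{La} obtained the constant that is expected to be optimal.
Genus theory makes the prime $2$ exceptional, and it is natural to ask the same question for the odd part of the class group, the part studied by Cohen--Lenstra \cite{CL}.
For imaginary fields the answer follows from the work of Bateman--Chowla--Erd\H{o}s \cite{BCE} on prime discriminants.
In this paper, we answer it for real fields.
The proof combines the method of Montgomery--Weinberger with the Maynard--Tao sieve, in the form given in \cite{Ma}, and with R\'edei's criterion \cite{Re}.

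Let $D>1$ be a fundamental discriminant and $\chi_D=(\frac{D}{\cdot})$.
Write $h(D)$ for the class number of $\Q(\sqrt D)$ and $\eta_D>1$ for its fundamental unit. The class number formula reads
\begin{equation}\label{eqn:cnf}
  2h(D)\log\eta_D=\sqrt{D}\,L(1,\chi_D).
\end{equation}
We always have $\eta_D>\frac12\sqrt D$, and Littlewood proved under GRH that $L(1,\chi_D)\leq(2e^{\gamma}+o(1))\log\log D$, where $\gamma$ is Euler's constant. Thus GRH implies
\begin{equation}\label{eqn:GRH}
  h(D)\leq(2e^{\gamma}+o(1))\frac{\sqrt D\log\log D}{\log D}.
\end{equation}
In the normalization \eqref{eqn:cnf}, Lamzouri's theorem gives at least $X^{1/2-1/\log\log X}$ discriminants $D\leq X$ for which the reverse inequality holds with $e^\gamma$ in place of $2e^\gamma$.

Let $\Cl^+(D)$ be the narrow class group. Its order $h^+(D)$ is $h(D)$ or $2h(D)$.
It consists of $2^{\omega(D)-1}$ genera, where $\omega(D)$ counts the primes dividing $D$.
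Our main result is that the extreme values persist when the $2$-part of $\Cl^+(D)$ is elementary and of bounded order.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $W=W(\varepsilon)$ with the following property.
For all sufficiently large $X$, there are at least $X^{1/2-1/\log\log X}$ fundamental discriminants $D$ with $X/W\leq D\leq X$ such that
\[
  \omega(D)\leq W,\qquad \frac{h^+(D)}{2^{\omega(D)-1}}\ \text{ is odd},
\]
and
\begin{equation}\label{eqn:main}
  h(D)\geq(e^{\gamma}-\varepsilon)\frac{\sqrt D\log\log D}{\log D}.
\end{equation}
\end{theorem}

\begin{remark}
Our value of $W$ is large, and we do not obtain fields whose class number is itself odd.
Odd class numbers of size $D^{1/2+o(1)}$ would follow from the existence of infinitely many primes $4n^2+1$, or of infinitely many prime pairs $p,p+4$ with $p\equiv3\pmod 4$.
We leave that problem open.
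\end{remark}

Let $\hodd(D)$ be the largest odd divisor of $h(D)$.
Yamamoto \cite{Ya} and Weinberger \cite{We} constructed real quadratic fields with a class of any given order, so $\hodd(D)$ is unbounded.
Their discriminants are at least exponential in that order, and we know of no earlier lower bound for the large values of $\hodd(D)$ by a positive power of $D$.
The difficulty is that extreme class numbers require a very small unit.
Only $X^{1/2+o(1)}$ discriminants $D\leq X$ have $\eta_D=D^{1/2+o(1)}$, which is far too few for statistical results on the $2$-part, such as those of Fouvry--Kl\"uners \cite{FK}, to apply.
Almost prime values of quadratic polynomials, as in Iwaniec \cite{Iw}, bound the rank of the $2$-part but not its order.
Theorem \ref{thm:main} gives the following.

\begin{theorem}\label{thm:odd}
For all sufficiently large $X$, we have
\begin{equation}\label{eqn:odd}
  \max_{1<D\leq X}\hodd(D)\gg\frac{\sqrt X\log\log X}{\log X},
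\end{equation}
where $D$ runs over fundamental discriminants.
If GRH holds, then the two sides of \eqref{eqn:odd} have the same order of magnitude.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:odd} assuming Theorem \ref{thm:main}]
Take $\varepsilon=1$. Every $D$ given by Theorem \ref{thm:main} satisfies $D\asymp X$ and
\[
  \hodd(D)=\frac{h^+(D)}{2^{\omega(D)-1}}\geq2^{-W}h(D).
\]
So \eqref{eqn:odd} follows from \eqref{eqn:main}. The matching upper bound under GRH follows from \eqref{eqn:GRH}.
\end{proof}

We briefly describe the proof of Theorem \ref{thm:main}.
We take linear forms $L_1,\dots,L_k$, any two of which have fixed multiples that differ by $1$.
Such systems go back to Heath-Brown \cite{HB}, and Goldston--Graham--Pintz--Y\i ld\i r\i m \cite{GGPY} combined them with the sieve for small gaps.
Each pair of forms gives a real quadratic field with a small unit.
The Maynard--Tao sieve makes two of the forms prime apart from fixed factors, even in a progression where almost all small primes split in all of these fields.
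Because of the linear relation between the two large primes, every residue symbol in R\'edei's criterion is then decided by congruences.
Mazur--Rubin \cite{MR} used auxiliary primes to lower Selmer ranks, and Koymans--Pagano \cite{KP} combined this with prime values of linear forms.
We use auxiliary primes in the same spirit.
The new point is that the sieve does not tell us which pair it finds, so one set of auxiliary primes has to work for all pairs at once.

In \S\ref{sec:prelim} we collect the results that we need on class groups, $L$-values and primes.
In \S\ref{sec:proof} we construct the linear forms and the auxiliary primes, and prove Theorem \ref{thm:main}.

\section{Notation and preliminary results}\label{sec:prelim}

The letters $p$ and $\ell$ denote primes, and $\sum^*$ is a sum over primitive characters.
We write $(b,c)_p$ for the quadratic Hilbert symbol of $\Q_p$.
It is symmetric and bimultiplicative, it depends only on the classes of $b$ and $c$ modulo squares, and $(b,-b)_p=1$.
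If $p$ is odd and $b$ is a $p$-adic unit, then
\begin{equation}\label{eqn:hilbert}
  (b,c)_p=\leg{b}{p}^{\ord_p(c)}.
\end{equation}
For nonzero rationals $b,c$ with $b>0$, the reciprocity law states that $\prod_p(b,c)_p=1$.
If $d$ is a norm from $\Q(\sqrt D)$, then $(d,D)_p=1$ for every $p$.

\begin{lemma}[R\'edei's criterion; see \cite{Re,FK}]\label{lem:redei}
Let $D>1$ be square-free with $D\equiv1\pmod4$.
The number of positive divisors of $D$ that are norms from $\Q(\sqrt D)$ equals
\[
  2\,\big|\Cl^+(D)[2]\cap\Cl^+(D)^2\big|.
\]
In particular, if there are at most two such divisors, then $|\Cl^+(D)^2|=h^+(D)/2^{\omega(D)-1}$ is odd.
\end{lemma}

The next lemma is a weak form of \cite[Proposition 2.2]{GS}.

\begin{lemma}\label{lem:euler}
There is an absolute constant $C_0\geq1$ such that, as $X\to\infty$,
\[
  L(1,\chi)=(1+o(1))\prod_{p\leq(\log X)^{C_0}}\Big(1-\frac{\chi(p)}{p}\Big)^{-1}
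\]
uniformly for all but $O(X^{1/4})$ of the primitive characters $\chi$ of conductor at most $X$.
\end{lemma}

Let $\vartheta(Y;q,b)$ be the sum of $\log p$ over $p\leq Y$ with $p\equiv b\pmod q$.
Let $\vartheta'(Y,\chi)=\sum_{p\leq Y}\chi(p)\log p$, with $Y$ subtracted when $\chi$ is principal.
We use Gallagher's theorem \cite{Ga} in the form of \cite[Lemma 4.3]{MV}.
There are absolute constants $c,c'>0$ with the following property.
For large $R$, at most one primitive character of conductor at most $R$ has an $L$-function with a real zero greater than $1-c/\log R$.
If this exceptional character $\tilde\chi$ exists, then it is quadratic. Moreover,
\begin{equation}\label{eqn:gallagher}
  \sum_{r\leq R}\ \sideset{}{^*}\sum_{\substack{\chi\bmod r\\ \chi\neq\tilde\chi}}|\vartheta'(Y,\chi)|
  \ll Y\exp\Big(-c'\frac{\log Y}{\log R}\Big)
  \qquad\text{if }\ \exp(\sqrt{\log Y})\leq R\leq Y^{c'}.
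\end{equation}
We also use Vaughan's mean value theorem \cite[Chapter 28]{Da}. For $U,Y\geq2$ it gives
\begin{equation}\label{eqn:vaughan}
  \sum_{r\leq U}\ \sideset{}{^*}\sum_{\chi\bmod r}|\vartheta'(Y,\chi)|
  \ll\big(Y+Y^{5/6}U+Y^{1/2}U^2\big)(\log UY)^4.
\end{equation}
Together these give a Bombieri--Vinogradov theorem for the multiples of a large modulus.
Results of this kind are known (see Banks--Freiberg--Maynard \cite{BFM}), and we include the short proof.

\begin{lemma}\label{lem:BV}
Let $X$ be large and $R=\exp(\log X/(\log\log X)^2)$.
There is an integer $B=B(X)\leq R$, either $1$ or a prime tending to infinity with $X$, such that for every fixed $C>0$ we have
\[
  \sum_{\substack{q\leq X^{1/8}\\ (q,B)=1}}\ \max_{(b,gq)=1}
  \Big|\vartheta(Y;gq,b)-\frac{Y}{\varphi(gq)}\Big|
  \ll_C\frac{Y}{\varphi(g)(\log X)^{C}},
\]
uniformly for $X^{1/3}\leq Y\leq X$ and for integers $1\leq g\leq R^{1/2}$ with $(g,B)=1$.
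\end{lemma}

\begin{proof}
Let $B$ be the largest prime factor of the conductor of $\tilde\chi$, and let $B=1$ if $\tilde\chi$ does not exist.
Since $L(1,\chi)\neq0$, a fixed character is exceptional only for bounded $R$.
The conductor of a primitive quadratic character is square-free apart from a factor $2$ or $4$. Hence $B$ tends to infinity along those $X$ for which $B\neq1$.

Expand in characters modulo $gq$, and replace each by the primitive character that induces it.
The total cost of this replacement is $O(X^{1/8}\log X)$, which is acceptable.
A primitive character of conductor $r$ occurs only if $(r,B)=1$ and $r'=r/(r,g)$ divides $q$. In particular, $\tilde\chi$ does not occur. We have
\[
  \sum_{\substack{q\leq X^{1/8}\\ r'\mid q}}\frac1{\varphi(gq)}
  \ll\frac{\log X}{\varphi(g)\varphi(r')}
  \ll\frac{(\log X)^2}{\varphi(g)}\min\Big(1,\frac gr\Big).
\]
By \eqref{eqn:gallagher}, the conductors $r\leq R$ contribute
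\[
  \ll\frac{Y(\log X)^2}{\varphi(g)}\exp\Big(-\frac{c'}3(\log\log X)^2\Big).
\]
By \eqref{eqn:vaughan} and a dyadic decomposition, the conductors $R<r\leq gX^{1/8}$ contribute
\[
  \ll\frac{g(\log X)^7}{\varphi(g)}\Big(\frac YR+Y^{5/6}+Y^{1/2}gX^{1/8}\Big).
\]
Both bounds are acceptable, since $g\leq R^{1/2}=X^{o(1)}$ and $Y\geq X^{1/3}$.
\end{proof}

A set of linear forms with integer coefficients is \emph{admissible} if their product has no fixed prime divisor.
We will use the following case of \cite[Theorem 3.1]{Ma}. In the notation there, $\mathcal A$ is the set of all positive integers, $\mathcal P$ is the set of all primes, $\alpha=1$, $\theta=1/4$ and $\delta=1/5$.

\begin{lemma}\label{lem:maynard}
There is an absolute integer $k\geq2$ with the following property.
Let $x$ be large, and let $B\leq x$ be $1$ or a prime.
Let $P_i(m)=g_im+b_i$, $1\leq i\leq k$, be an admissible set of distinct linear forms with $1\leq g_i,b_i\leq x$.
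Let $\Pi_i$ be the number of integers $m\in[x,2x)$ for which $P_i(m)$ is prime, and let $\Pi_i(q,b)$ count those with $m\equiv b\pmod q$.
Suppose that for every $i$ we have
\begin{equation}\label{eqn:hyp1}
  \Pi_i\geq\frac{g_i}{\varphi(g_i)}\frac{x}{2\log x}
\end{equation}
and
\begin{equation}\label{eqn:hyp2}
  \sum_{\substack{q\leq x^{1/4}\\ (q,B)=1}}\ \max_{(P_i(b),q)=1}
  \Big|\Pi_i(q,b)-\frac{\varphi(g_i)}{\varphi(g_iq)}\Pi_i\Big|
  \leq\frac{\Pi_i}{(\log x)^{100k^2}}.
\end{equation}
Then there are $\gg x/(\log x)^k$ integers $m\in[x,2x)$ for which at least two of $P_1(m),\dots,P_k(m)$ are prime.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $k$ be the integer in Lemma \ref{lem:maynard}. We begin with a variant of Heath-Brown's sets \cite{HB}.

\begin{lemma}\label{lem:set}
Let $z\geq2$ and $Z=4\prod_{p\leq z}p$.
There are integers $a_1>a_2>\dots>a_k\geq1$, with product $A$, such that
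\begin{enumerate}
  \item[(i)] $a_i-a_j$ divides $a_j$ whenever $i<j$;
  \item[(ii)] $Z\mid A$, and every $a_i$ is a square in $\Q_p$ for every $p\leq z$;
  \item[(iii)] $\sum_{p\mid A,\ p>z}1/p\ll_k1/\log z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the sequence $(1)$, and apply $k-1$ times the operation
\[
  (a_1,\dots,a_t)\longmapsto(M+a_1,\dots,M+a_t,M),\qquad M=(Za_1\cdots a_t)^2.
\]
Every $a_i$ divides $M$, so the operation preserves (i).
The number $M$ is a square and a multiple of $Z$.
Also $M+a_i=a_i(1+M/a_i)$ with $1+M/a_i\equiv1\pmod Z$. Since $8\mid Z$, this factor is a square in $\Q_p$ for every $p\leq z$. This gives (ii).
The product of the new sequence is at most $(2M)^{t+1}$, so in the end $\log A\ll_k\log Z\ll z$.
Hence $A$ has $O_k(z/\log z)$ prime factors greater than $z$, which gives (iii).
\end{proof}

Let $0<\varepsilon\leq1$ and $\delta=\varepsilon/10$.
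Fix $z$ large in terms of $k$ and $\varepsilon$, so that the sum in (iii) is at most $\delta$. Put
\[
  L_i=L_i(n)=a_in+1,\qquad 1\leq i\leq k.
\]
By (i), the roots of $L_1,\dots,L_k$ are distinct modulo every prime $p\nmid A$.

We now choose the auxiliary primes. Let
\[
  \Sigma=\{-1\}\cup\{p:\ p\mid A,\ p\text{ odd}\},
\]
and let $A_0$ be the product of the primes in $\Sigma$.
For $1\leq i\leq k$ and $\sigma\in\Sigma$ we choose a prime $\ell_{i,\sigma}\nmid A$.
We choose them one at a time, first all those with $i=1$, then all those with $i=2$, and so on, subject to the following conditions.
\begin{itemize}
  \item If $\sigma=-1$, then $\ell_{i,\sigma}\equiv-1\pmod{8A_0}$.
  \item If $\sigma$ is a prime, then $\ell_{i,\sigma}\equiv1\pmod{8A_0/\sigma}$, and $\ell_{i,\sigma}$ is a quadratic nonresidue modulo $\sigma$.
  \item Each auxiliary prime is congruent to $1$ modulo all those chosen before it.
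\end{itemize}
Dirichlet's theorem allows this, and we take the primes so large that $\sum_{i,\sigma}1/\ell_{i,\sigma}\leq\delta$.
By quadratic reciprocity, for $\tau\in\Sigma\cup\{2\}$ we have
\begin{equation}\label{eqn:sym1}
  \leg{\tau}{\ell_{i,\sigma}}=
  \begin{cases}-1,&\tau=\sigma,\\ \phantom{-}1,&\tau\neq\sigma,\end{cases}
\end{equation}
and for $(i,\sigma)\neq(j,\sigma')$ we have
\begin{equation}\label{eqn:sym2}
  \leg{\ell_{i,\sigma}}{\ell_{j,\sigma'}}=
  \begin{cases}-1,&\sigma=\sigma'=-1\text{ and }i<j,\\ \phantom{-}1,&\text{otherwise}.\end{cases}
\end{equation}
From now on, implied constants may depend on $\varepsilon$, and hence on the $a_i$ and the $\ell_{i,\sigma}$.

Put $c_i=\prod_{\sigma\in\Sigma}\ell_{i,\sigma}$, and fix a quadratic nonresidue $t_\ell$ modulo each auxiliary prime $\ell$.
We consider positive integers $n$ with
\begin{equation}\label{eqn:cong}
  n\equiv0\pmod A,\qquad
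  L_i(n)\equiv t_\ell\,\ell\pmod{\ell^2}\quad\text{for all }i\text{ and all }\ell\mid c_i.
\end{equation}
These conditions define one residue class modulo $A(c_1\cdots c_k)^2$.
For $n$ in this class, $L_i(n)/c_i$ is an integer coprime to $Ac_1\cdots c_k$.
For $i<j$, let $s_{ij}$ be the square-free integer for which $a_ia_j/s_{ij}$ is a square, and define
\[
  D_{ij}(n)=s_{ij}L_i(n)L_j(n).
\]

\begin{lemma}\label{lem:genus}
Let $n\geq1$ satisfy \eqref{eqn:cong}, and let $i<j$.
Suppose that $p_i=L_i(n)/c_i$ and $p_j=L_j(n)/c_j$ are both prime.
Then $D=D_{ij}(n)$ is a fundamental discriminant with
\[
  \omega(D)\leq3|\Sigma|+2,\qquad \eta_D\ll\sqrt D,\qquad \chi_D(p)=1\ \text{ for all }p\leq z,
\]
and $h^+(D)/2^{\omega(D)-1}$ is odd.
\end{lemma}

\begin{proof}
Put $u=a_i/(a_i-a_j)$ and $v=a_j/(a_i-a_j)$.
These are positive divisors of $A$, and $uL_j-vL_i=1$. Write
\[
  \xi=uL_j,\qquad \xi-1=vL_i.
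\]
The numbers $s_{ij}$, $L_i$ and $L_j$ are square-free and pairwise coprime.
So $D$ is square-free, and $\xi(\xi-1)/D$ is the square of an integer.
By Lemma \ref{lem:set}(ii) and \eqref{eqn:cong}, $D$ is a square in $\Q_p$ for all $p\leq z$.
Thus $D\equiv1\pmod8$, so $D$ is a fundamental discriminant, and $\chi_D(p)=1$ for $p\leq z$.
The bound for $\omega(D)$ is clear.
The number $2\xi-1+2\sqrt{\xi(\xi-1)}$ is a unit of $\Q(\sqrt D)$ greater than $1$. Hence $\eta_D<4\xi\ll\sqrt D$.

Let $\mathcal N\subset\Q^\times/\Q^{\times2}$ be the group of classes of those divisors of $D$, of either sign, that are norms from $\Q(\sqrt D)$.
It contains the classes of $-D$ and $\xi$, which are the norms of $\sqrt D$ and $\xi+\sqrt{\xi(\xi-1)}$.
We claim that these two classes generate $\mathcal N$.
Granting this, we have $|\mathcal N|\leq4$, and exactly half of the classes in $\mathcal N$ are positive.
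Lemma \ref{lem:redei} then finishes the proof.

Both $p_i$ and $p_j$ divide $D$, while $p_j\parallel\xi$ and $p_i\nmid\xi$.
So it suffices to show that a norm $d$ dividing $D/(p_ip_j)$ must equal $1$. Write
\[
  d=\prod_{\sigma\in\Sigma}\sigma^{e_\sigma}\,\ell_{i,\sigma}^{\,\alpha_\sigma}\,\ell_{j,\sigma}^{\,\beta_\sigma},
  \qquad e_\sigma,\alpha_\sigma,\beta_\sigma\in\{0,1\},
\]
where $e_\sigma=0$ for every prime $\sigma\nmid D$. We know that $(d,D)_p=1$ for all $p$.

For an odd prime $p$, we have
\begin{equation}\label{eqn:local}
  D\in-\xi\,\Q_p^{\times2}\quad\text{if }p\mid\xi,
  \qquad
  D\in(\xi-1)\,\Q_p^{\times2}\quad\text{if }p\mid\xi-1.
\end{equation}
Using \eqref{eqn:hilbert}, \eqref{eqn:cong} and $(\ell,-\ell)_\ell=1$, we deduce that
\begin{equation}\label{eqn:diag}
  (\ell,D)_\ell=-\leg{-v}{\ell}\quad\text{if }\ell\mid c_i,
  \qquad
  (\ell,D)_\ell=-\leg{u}{\ell}\quad\text{if }\ell\mid c_j.
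\end{equation}
Moreover $(b,D)_\ell=(\frac b\ell)$ if $\ell\mid c_ic_j$ and $\ell\nmid b$.

First let $\sigma\in\Sigma$ be a prime.
By \eqref{eqn:sym1}, \eqref{eqn:sym2} and \eqref{eqn:diag}, the conditions $(d,D)_\ell=1$ at $\ell=\ell_{i,\sigma}$ and at $\ell=\ell_{j,\sigma}$ are
\[
  e_\sigma+(1+\ord_\sigma v)\,\alpha_\sigma\equiv0,\qquad
  e_\sigma+(1+\ord_\sigma u)\,\beta_\sigma\equiv0\pmod2.
\]
Recall that $u$ and $v$ are coprime and that $uv/s_{ij}$ is a square.
If $\sigma\nmid D$, then both valuations are even and $e_\sigma=0$, so $\alpha_\sigma=\beta_\sigma=0$.
If $\sigma\mid D$, then exactly one valuation is odd. In that case one congruence gives $e_\sigma=0$, and the other shows that
\begin{equation}\label{eqn:oneof}
  \alpha_\sigma\beta_\sigma=0.
\end{equation}

Next let $\sigma=-1$.
At $\ell=\ell_{i,-1}$ we have $(\ell,D)_\ell=1$ by \eqref{eqn:sym1} and \eqref{eqn:diag}, and every other auxiliary prime dividing $D$ is a residue modulo $\ell$.
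So the condition there is $e_{-1}=0$.
At $\ell=\ell_{j,-1}$ we have $(\ell,D)_\ell=-1$, and $\ell_{i,-1}$ is a nonresidue modulo $\ell$.
So the condition there is $e_{-1}+\alpha_{-1}+\beta_{-1}\equiv0\pmod2$.
Therefore $\alpha_{-1}=\beta_{-1}$.

At this point $d$ is a positive divisor of $c_ic_j$ with $d\equiv1\pmod8$.
We apply the reciprocity law to the pair $(d,\xi)$.
We have $(d,\xi)_2=1$, since $d$ is a square in $\Q_2$.
If $p$ is odd and $p\mid\xi-1$, then $\xi$ is a square in $\Q_p$, so $(d,\xi)_p=1$.
If $p$ is odd and $p\nmid\xi(\xi-1)$, then $d$ and $\xi$ are both units, so again $(d,\xi)_p=1$.
If $p$ is odd and $p\mid\xi$, then \eqref{eqn:local} gives
\[
  (d,\xi)_p=(d,D)_p\,(d,-1)_p=\leg{-1}{p}^{\ord_p(d)}.
\]
The only prime $p\equiv3\pmod4$ that can divide both $d$ and $\xi$ is $\ell_{j,-1}$. Hence
\[
  1=\prod_p(d,\xi)_p=(-1)^{\beta_{-1}},
\]
and so $\alpha_{-1}=\beta_{-1}=0$.

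Finally, let $\sigma\in\Sigma$ be a prime dividing $D$.
All prime factors of $d$ are now congruent to $1$ modulo $4$. By quadratic reciprocity and \eqref{eqn:sym1},
\[
  1=(d,D)_\sigma=\leg{d}{\sigma}=\prod_{\ell\mid d}\leg{\sigma}{\ell}=(-1)^{\alpha_\sigma+\beta_\sigma}.
\]
Together with \eqref{eqn:oneof}, this gives $\alpha_\sigma=\beta_\sigma=0$. Thus $d=1$, as claimed.
\end{proof}

We now add congruences that make $L(1,\chi_D)$ large.
Let $X$ be large, let $R$ and $B$ be as in Lemma \ref{lem:BV}, and put
\[
  y=\frac{\log X}{(\log\log X)^3},\qquad
  \mathcal S=\{p\leq y:\ p\nmid ABc_1\cdots c_k\}.
\]
For large $X$, the number $B$ is coprime to $Ac_1\cdots c_k$.
Let $p\in\mathcal S$, so that $p>z$.
By Weil's bound for character sums, there are $2^{-k}p+O_k(\sqrt p)$ classes $n\bmod p$ such that
\begin{equation}\label{eqn:split}
  \leg{a_iL_i(n)}{p}=1\qquad\text{for all }1\leq i\leq k.
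\end{equation}
This number is positive because $z$ is large in terms of $k$.
By the Chinese remainder theorem, there is a class $n_0$ modulo
\[
  Q=A(c_1\cdots c_k)^2\prod_{p\in\mathcal S}p=\exp(O(y)),
\]
with $0\leq n_0<Q$, on which \eqref{eqn:cong} holds and \eqref{eqn:split} holds for every $p\in\mathcal S$. Put
\[
  x=\frac{\sqrt X}{4AQ},\qquad
  \mathcal A=\{n_0+Qm:\ m\in\mathbb Z,\ x\leq m<2x\}.
\]
For $n\in\mathcal A$ we have $Qx\leq L_i(n)\leq4a_iQx$. Since $s_{ij}\leq a_ia_j\leq A$, it follows that
\begin{equation}\label{eqn:size}
  \frac{X}{16A^2}\leq D_{ij}(n)\leq X.
\end{equation}

\begin{lemma}\label{lem:primes}
There is a pair $i<j$ such that $L_i(n)/c_i$ and $L_j(n)/c_j$ are both prime for $\gg x/(\log X)^k$ integers $n\in\mathcal A$.
\end{lemma}

\begin{proof}
Consider the forms
\[
  P_i(m)=\frac{L_i(n_0+Qm)}{c_i}=g_im+b_i,\qquad
  g_i=\frac{a_iQ}{c_i},\quad b_i=\frac{L_i(n_0)}{c_i}.
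\]
They are distinct, since their roots are distinct.
We have $1\leq b_i\leq g_i\leq R^{1/2}$ and $(g_i,B)=1$.
The integer $g_i$ has the same prime factors as $Q$, and $(b_i,Q)=1$ by \eqref{eqn:cong} and \eqref{eqn:split}.
So the product of the $P_i$ has no root modulo a prime dividing $Q$.
Modulo any other prime it has at most $k$ roots, and such a prime exceeds $z>k$.
Thus the forms are admissible.

Put
\[
  I_i=\int_{P_i(x)}^{P_i(2x)}\frac{dt}{\log t}=(1+o(1))\frac{g_ix}{\log x}.
\]
The range of integration lies in $[X^{1/3},X]$, and $x^{1/4}\leq X^{1/8}$.
If $(P_i(b),q)=1$, then $\Pi_i(q,b)$ counts the primes of $[P_i(x),P_i(2x))$ in a reduced class modulo $g_iq$.
So Lemma \ref{lem:BV} and partial summation give, for every fixed $C$,
\[
  \sum_{\substack{q\leq x^{1/4}\\ (q,B)=1}}\ \max_{(P_i(b),q)=1}
  \Big|\Pi_i(q,b)-\frac{I_i}{\varphi(g_iq)}\Big|
  \ll_C\frac{g_ix}{\varphi(g_i)(\log X)^C}.
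\]
The term $q=1$ gives \eqref{eqn:hyp1}.
Since $\sum_{q\leq x}\varphi(g_i)/\varphi(g_iq)\ll\log x$, taking $C=100k^2+3$ gives \eqref{eqn:hyp2}.
The result now follows from Lemma \ref{lem:maynard} and the pigeonhole principle.
\end{proof}

It remains to control the primes between $y$ and $y_1=(\log X)^{C_0}$.
The exceptional set must be smaller than the set found in Lemma \ref{lem:primes}, so we use a high moment.

\begin{lemma}\label{lem:tail}
Let $i<j$. For all but $O(xy^{-2k})$ integers $n\in\mathcal A$, we have
\[
  \bigg|\sum_{y<p\leq y_1}\frac1p\leg{D_{ij}(n)}{p}\bigg|\leq y^{-1/4}.
\]
\end{lemma}

\begin{proof}
For large $X$, no prime $p>y$ divides $Q$.
Modulo such a prime, $D_{ij}(n_0+Qm)$ is a quadratic polynomial in $m$ with two distinct roots.
So the sum of its Legendre symbol over all $m\bmod p$ is $\pm1$.
For $y<p\leq y_1$, let $V_p$ be independent random variables, where $V_p$ is distributed as this symbol for uniform $m\bmod p$.
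Then $|V_p|\leq1$ and $|\mathbb E V_p|=1/p$.
We have $\sum_{p>y}p^{-2}\ll1/y$, so Hoeffding's inequality for the variables $(V_p-\mathbb EV_p)/p$ gives
\[
  \mathbb E\bigg(\sum_{y<p\leq y_1}\frac{V_p}{p}\bigg)^{8k}\ll y^{-4k}.
\]
A product of $8k$ of the symbols is periodic in $m$, with period at most $y_1^{8k}$.
By the Chinese remainder theorem, its mean over a period is the expectation of the corresponding product of the $V_p$. Hence
\[
  \sum_{n\in\mathcal A}\bigg(\sum_{y<p\leq y_1}\frac1p\leg{D_{ij}(n)}{p}\bigg)^{8k}
  \ll xy^{-4k}+y_1^{16k}\ll xy^{-4k}.
\]
The lemma follows from Markov's inequality.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $i<j$ be given by Lemma \ref{lem:primes}, and consider the $\gg x/(\log X)^k$ integers $n$ found there.
Since $D_{ij}(n)$ is strictly increasing in $n$, they give distinct numbers $D=D_{ij}(n)$.
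Put $W=\max(16A^2,3|\Sigma|+2)$.
By Lemma \ref{lem:genus} and \eqref{eqn:size}, each $D$ is a fundamental discriminant in $[X/W,X]$ such that $\omega(D)\leq W$ and $h^+(D)/2^{\omega(D)-1}$ is odd.

Discard the exceptions in Lemmas \ref{lem:euler} and \ref{lem:tail}.
Their number is $O(X^{1/4}+xy^{-2k})=o(x/(\log X)^k)$.
As $x=X^{1/2}\exp(-O(y))$, at least $X^{1/2-1/\log\log X}$ discriminants remain. Each of them satisfies
\[
  L(1,\chi_D)=(1+o(1))\prod_{p\leq y}\Big(1-\frac{\chi_D(p)}{p}\Big)^{-1}.
\]
We have $\chi_D(p)=1$ for $p\leq z$ by Lemma \ref{lem:genus}, and for $p\in\mathcal S$ by \eqref{eqn:split}.
Every other prime $p\leq y$ exceeds $z$ and divides $ABc_1\cdots c_k$.
The sum of the reciprocals of these primes is at most $2\delta+o(1)$.
Since $(1-1/p)/(1+1/p)\geq1-2/p$, Mertens' theorem gives
\[
  L(1,\chi_D)\geq(1-4\delta+o(1))\,e^{\gamma}\log y
  =(1-4\delta+o(1))\,e^{\gamma}\log\log D.
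\]
Lemma \ref{lem:genus} also gives $2\log\eta_D\leq\log D+O(1)$. By \eqref{eqn:cnf},
\[
  h(D)\geq\big(e^{\gamma}-4\delta e^{\gamma}+o(1)\big)\frac{\sqrt D\log\log D}{\log D}.
\]
Since $4\delta e^\gamma<\varepsilon$, we obtain \eqref{eqn:main} for all sufficiently large $X$.
\end{proof}

\end{document}
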